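\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Vol}{Vol}

\title[MILNOR NUMBER, MULTIPLICITY AND NEWTON POLYHEDRON]{ON THE DROP OF THE MILNOR NUMBER AND OF THE MULTIPLICITY, AND NEWTON POLYHEDRON}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that, in a deformation $F_t$ of an isolated hypersurface singularity in $\C^n$, the Milnor number drops by $k$ and the multiplicity drops by $j$. We show that $j\leq\lceil k^{1/n}\rceil$ whenever $F_t$ is Newton non-degenerate for $t\neq0$, or is linear in $t$. For non-degenerate families of curves and surfaces we prove the optimal inequality $k\geq j^n$.
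\end{abstract}

\maketitle

Let $f\colon(\C^n,0)\to(\C,0)$, $n\geq2$, be a holomorphic germ with an isolated critical point. We write $\mu(f)$ for its Milnor number and $m(f)$ for its multiplicity. Let $F\colon(\C^n\times\C,0)\to(\C,0)$ be a deformation of $f$ with $F(0,t)=0$, and put $F_t(z)=F(z,t)$. The non-negative integers
$$
k=\mu(f)-\mu(F_t),\qquad j=m(f)-m(F_t)
$$
do not depend on the small parameter $t\neq0$. Abderrahmane \cite{A} proved that a family with $k=0$ which is non-degenerate in the sense of Kouchnirenko is topologically trivial and has $j=0$. The second assertion answers, for these families, the multiplicity question of Zariski \cite{Z}. It had been obtained earlier for families $f+tg$ by Trotman \cite{Tr} and Greuel \cite{G}. Pl\'enat and Trotman \cite{PT} bounded $j$, when $k=0$, in terms of the powers of $t$ occurring in $F$.

Both conclusions of \cite{A} are now known for all families with $k=0$. Topological triviality is due to L\^e--Ramanujam \cite{LR} and Timourian \cite{Ti} for $n\neq3$, and the case $n=3$ is treated in the recent preprint \cite{OA}. Equimultiplicity is a theorem of Fern\'andez de Bobadilla and Pe\l ka \cite{FP}. For non-degenerate families with $k=0$, Leyton-\'Alvarez, Mourtada and Spivakovsky \cite{LMS} constructed a simultaneous embedded resolution. Their work and \cite{BKW1} also describe the pairs of Newton polyhedra with the same Newton number. Concerning the multiplicity, all these results say that $j\geq1$ implies $k\geq1$. The least positive value of $k$ has been studied for certain plane curves \cite{Bo,BK,BKW2}, but we know of no estimate of $k$ growing with $j$, apart from the classical inequality $\mu(f)\geq(m(f)-1)^n$. That inequality reads $k\geq j^n$ in the extreme case where $F_t$ is smooth.

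The aim of this paper is to remove the hypothesis of $\mu$-constancy from the equimultiplicity theorem of \cite{A}, replacing it by such an estimate. We show (Theorem \ref{main} below) that the $n$-th power growth persists whatever the singularity of $F_t$ may be, provided that it is non-degenerate. The bound on $j$ is within one of the best possible in every dimension, and it is exactly the best possible for $n\leq3$. In contrast with equimultiplicity, it does not extend to all families. We first give a criterion which produces critical points from a single formal arc (Lemma \ref{criterion}). It settles the linear families, and the non-degenerate ones reduce to these. The optimal constant for $n\leq 3$ comes from a study of the lattice points of the Newton boundary.

\begin{notation}
We denote by $\p_zF$ the vector of partial derivatives of $F$ with respect to $z$, by $\p_iF$ its $i$-th entry, and by $e_1,\dots,e_n$ the standard basis of $\R^n$. We put $\xi\cdot z=\sum\xi_iz_i$ and $|\beta|=\sum\beta_i$ for $\beta\in\R^n_+$. The symbol $\Vol$ stands for the normalized volume, that is, $d!$ times the Euclidean volume in dimension $d$. Throughout, $m=m(f)$ and $m'=m(F_t)=m-j$. A smooth germ has Milnor number $0$.
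\end{notation}

\bigskip
\section{Newton polyhedron, main results}
\bigskip

We begin by fixing the terminology, following \cite{K}. The Newton polyhedron $\Gamma_+(h)$ of a germ $h=\sum c_\beta z^\beta$ is the convex hull of the sets $\beta+\R^n_+$ with $c_\beta\neq0$. Its compact faces form the Newton boundary. The germ is non-degenerate if, for each compact face $\gamma$, the polynomial $\sum_{\beta\in\gamma}c_\beta z^\beta$ has no critical point in $(\C^*)^n$. A Newton polyhedron $\Gamma$ is convenient if it meets all the coordinate axes. Its Newton number is then
$$
\nu(\Gamma)=\sum_{J\subset\{1,\dots,n\}}(-1)^{n-|J|}\Vol(\R^J_+\setminus\Gamma),
$$
where $\R^J$ is the coordinate subspace indexed by $J$, and the term $J=\emptyset$ equals $(-1)^n$.

Our main result is the following.

\begin{thm}\label{main}
Let $F$ be a deformation of a germ $f\colon(\C^n,0)\to(\C,0)$ with an isolated critical point, and let $k$ and $j$ be the drops of the Milnor number and of the multiplicity.
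\begin{enumerate}
\item[(i)] Suppose that $F_t$ is non-degenerate for small $t\neq0$, or that $F=f+tg$. Then
$$
k\geq j(j-1)^{n-1}\qquad\text{and}\qquad j\leq\lceil k^{1/n}\rceil.
$$
\item[(ii)] Suppose that $F_t$ is non-degenerate for small $t\neq0$ and that $n\leq3$. Then
$$
\mu(f)-\mu(F_t)\geq\bigl(m(f)-m(F_t)\bigr)^n.
$$
\end{enumerate}
\end{thm}

\begin{rem}
The germ $f$ itself may be degenerate. For $k=0$ we recover the equimultiplicity statements of \cite{A,G,Tr}. For all $n\geq2$ and all $m>m'\geq2$ there is a family which is both linear and non-degenerate, has these multiplicities, and satisfies $k=j^n$ (Example \ref{sharp}). So (ii) is optimal, and in (i) the ratio between the bound for $k$ and the optimal one tends to $1$ as $j\to\infty$.
\end{rem}

For an arbitrary deformation, the powers of $t$ have to be taken into account, as in \cite{PT}; see Example \ref{degenerate}.

\begin{thm}\label{general}
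Let $F=f+\sum_{i\geq1}t^ig_i$ be any deformation of $f$. Then
$$
m(f)-m(g_i)\leq i\,(1+k^{1/n})\qquad\text{for every } i\geq1.
$$
In particular $j\leq r(1+k^{1/n})$ if $F$ is a polynomial of degree $r$ in $t$.
\end{thm}

\bigskip
\section{Criterion for the splitting of critical points}
\bigskip

We use the conservation of the Milnor number. If $G(z,\lambda)$ is a deformation of $f$ and $\lambda$ is small, then the Milnor numbers of the critical points of $G_\lambda$ in a fixed small ball add up to $\mu(f)$. We also need the following characterization of $\mu$-constancy.

\begin{thm}[L\^e--Saito \cite{LS}, Teissier \cite{Te}]\label{LST}
If $F$ is a $\mu$-constant deformation of an isolated critical point, then $|\p_tF|/|\p_zF|\to0$ as $(z,t)\to(0,0)$, $z\neq0$.
\end{thm}

The next lemma compares the degree of a finite map with a valuation. It is a relative form of the usual argument for $\mu(f)\geq(m-1)^n$.

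\begin{lem}\label{criterion}
Let $G(z,\lambda)$, $\lambda\in\C^r$, be a deformation of $f$ with $G(0,\lambda)=0$. Let $K$ be a field containing $\C$, and let $\varphi(\tau)=(z(\tau),\lambda(\tau))$ have its coordinates in $\tau K[[\tau]]$. Assume that, for some positive integers $a_1,\dots,a_r,d_1,\dots,d_r$,
\begin{enumerate}
\item[(a)] $z(\tau)\neq0$ and $\p_zG(\varphi(\tau))=0$;
\item[(b)] $\ord\lambda_i(\tau)\geq d_i$ for $i=1,\dots,r$;
\item[(c)] there are $u_1,\dots,u_r\in\C\{z,\lambda\}$ with $u_i(\varphi(\tau))=x_i\tau^{a_i}$, where $x_1,\dots,x_r\in K$ are algebraically independent over $\C$.
\end{enumerate}
Then, for generic small $\lambda$,
$$
\mu(f)-\mu(G_\lambda)\geq\frac{d_1\cdots d_r}{a_1\cdots a_r}.
$$
\end{lem}

\begin{proof}
Let $\mathfrak p$ be the kernel of the substitution $\varphi^*\colon\C\{z,\lambda\}\to K[[\tau]]$, and let $A=\C\{z,\lambda\}/\mathfrak p$. The prime ideal $\mathfrak p$ contains the germs $\p_iG$, and $f$ has an isolated critical point. Hence $A$ is a finite $\C\{\lambda\}$-module, and $\dim A\leq r$.

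Put $d=d_1\cdots d_r$ and $\mathfrak q=(\lambda_1^{d/d_1},\dots,\lambda_r^{d/d_r})A$. By (b), the elements of $\mathfrak q^M$ have order at least $Md$ along $\varphi$. By (c), a non-trivial $\C$-linear combination of the monomials $u^\beta$ with $\sum a_i\beta_i<Md$ has order less than $Md$. These monomials are therefore linearly independent in $A/\mathfrak q^M$, so that
$$
\dim_\C A/\mathfrak q^M\geq\frac{(Md)^r}{r!\,a_1\cdots a_r}+O(M^{r-1}).
$$
It follows that $\dim A=r$, and that the Hilbert--Samuel multiplicity satisfies $e(\mathfrak q)\geq d^r/(a_1\cdots a_r)$. Let $e$ be the multiplicity of the parameter ideal $(\lambda_1,\dots,\lambda_r)A$. Since $e(\mathfrak q)=d^{r-1}e$, we get $e\geq d/(a_1\cdots a_r)$.

The integer $e$ is the degree of the branched covering $V(\mathfrak p)\to(\C^r,0)$. By (a), the irreducible germ $V(\mathfrak p)$ is not contained in $\{z=0\}$. So, for generic $\lambda$, the function $G_\lambda$ has at least $e$ distinct critical points other than the origin. The conservation of the Milnor number gives $\mu(f)\geq\mu(G_\lambda)+e$.
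\end{proof}

A deformation with one parameter leaves too little room for (c). We enlarge it by restricting $F$ to the hyperplanes transverse to the $t$-axis. This does not lower the generic Milnor number.

\begin{lem}\label{sections}
Put $G(z,s,\xi)=F(z,s+\xi\cdot z)$, where $(s,\xi)\in\C\times\C^n$. Then $\mu(G_{s,\xi})\geq\mu(F_t)$ for all small $(s,\xi)$ and all small $t\neq0$.
\end{lem}

\begin{proof}
We may assume that $\mu(F_t)>0$. Let $\Omega$ be a small ball around the origin in the $(s,\xi)$-space, and fix $t_0\neq0$ with $(t_0,0)\in\Omega$. The family $F$ is $\mu$-constant near $t_0$. So, near $(0,t_0)$, the vector $\p_zF$ vanishes only for $z=0$, and $|\p_tF|\leq|\p_zF|$ by Theorem \ref{LST}. We have
\begin{equation}\label{gradient}
\p_zG=\p_zF+\xi\,\p_tF,
\end{equation}
the right-hand side being evaluated at $(z,s+\xi\cdot z)$. Hence, for $(z,s,\xi)$ near $(0,t_0,0)$, the vector $\p_zG$ vanishes only for $z=0$. By conservation, $\mu(G_{s,\xi})=\mu(F_{t_0})$ in a neighbourhood of $(t_0,0)$. The subset of $\Omega$ where $\mu(G_{s,\xi})\geq\mu(F_{t_0})$ is closed analytic and has an interior point. It is therefore the whole of $\Omega$.
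\end{proof}

\bigskip
\section{Proof of the theorems}
\bigskip

We treat first the statements which follow directly from the criterion.

\begin{proof}[Proof of Theorem \ref{general}]
We may assume that $m-m(g_i)>i$ for some $i$. Write
$$
\max_{i\geq1}\frac{m-m(g_i)}{i}=\frac ba,
$$
with integers $b>a>0$. Give the variables $z_l$ the weight $a$, and $t$ the weight $b$. Then $F$ has weighted order $am$, and its initial form involves $t$. So $\p_tF$ has weighted order exactly $am-b$, while each $\p_lF$ has weighted order at least $am-a$.

Let $K=\C(x_1,\dots,x_{n+1})$ and put
$$
z_l(\tau)=x_l\tau^a,\qquad t(\tau)=x_{n+1}\tau^b,\qquad
\xi(\tau)=-\frac{\p_zF}{\p_tF}(z(\tau),t(\tau)),
$$
and $s(\tau)=t(\tau)-\xi(\tau)\cdot z(\tau)$. Then $\ord\xi_l\geq b-a$ and $\ord s\geq b$. By \eqref{gradient}, this arc lies in the critical set of the deformation $G$ of Lemma \ref{sections}. Apply Lemma \ref{criterion} with $\lambda=(s,\xi)$ and $u=(z_1,\dots,z_n,s+\xi\cdot z)$. Together with Lemma \ref{sections}, it gives
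$$
k\geq\frac{b\,(b-a)^n}{a^n\,b}=\Bigl(\frac ba-1\Bigr)^n.
$$
Thus $b/a\leq1+k^{1/n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $F=f+tg$]
We may assume that $j\geq1$, so that $m(g)=m'$. If $k$ were $0$, Theorem \ref{LST}, applied at $t=0$ along a generic line, would give $m(g)>m-1$. Hence $k\geq1$, which settles the case $j=1$.

Let $j\geq2$. After permuting the coordinates, the initial form of $g$ involves $z_1$, so that $\p_1g$ has order $m'-1$. Consider
$$
G=f+(s+\xi_2z_2+\dots+\xi_nz_n)\,g.
$$
Let $K=\C(x_1,\dots,x_n)$ and $z(\tau)=\tau x$. Evaluating at $z(\tau)$, put
$$
t=-\frac{\p_1f}{\p_1g},\qquad
\xi_l=-\frac{\p_lf+t\,\p_lg}{g}\quad(l\geq2),\qquad
s=t-\sum_{l\geq2}\xi_lz_l.
$$
Then $\p_zG=0$ along this arc, and $\ord t\geq j$, $\ord\xi_l\geq j-1$, $\ord s\geq j$. Lemma \ref{criterion}, with $\lambda=(s,\xi_2,\dots,\xi_n)$ and $u=z$, and Lemma \ref{sections} give $k\geq j(j-1)^{n-1}$.

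We have shown that $k>(j-1)^n$ for every $j\geq1$. This is the inequality $j\leq\lceil k^{1/n}\rceil$.
\end{proof}

For the non-degenerate case we need two facts about Newton numbers.

\begin{thm}[Kouchnirenko \cite{K}, see also \cite{BO}]\label{kouch}
Let $h$ be a germ with $\mu(h)<\infty$. If $\Gamma_+(h)$ is convenient, then $\mu(h)\geq\nu(\Gamma_+(h))$. If $h$ is non-degenerate, then $\mu(h)=\nu(\Gamma)$, where $\Gamma$ is the convex hull of $\Gamma_+(h)$ and of the sets $De_i+\R^n_+$, with $D$ large. Every convenient Newton polyhedron is that of a non-degenerate germ with finite Milnor number.
\end{thm}

\begin{thm}[Furuya \cite{F}]\label{furuya}
If $\Gamma\subset\Gamma'$ are convenient Newton polyhedra, then $\nu(\Gamma)\geq\nu(\Gamma')$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} (i) for non-degenerate $F_t$]
Assume that $j\geq1$, and fix a small $t\neq0$. Let $\Gamma_0\subset\Gamma_1$ be obtained from $\Gamma_+(f)\subset\Gamma_+(F_t)$ by adjoining the points $De_i$, with $D$ large. Finite determinacy and Theorem \ref{kouch} give $\mu(f)\geq\nu(\Gamma_0)$ and $\mu(F_t)=\nu(\Gamma_1)$.

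Choose an exponent $\alpha$ of $F_t$ with $|\alpha|=m'$, and put
$$
q_i=\alpha+je_i,\qquad i=1,\dots,n.
$$
Let $\Gamma$ be the smallest Newton polyhedron containing $\Gamma_0$ and the points $q_i$. Let $\Gamma'$ be the smallest one containing $\Gamma$ and $\alpha$. Then $\Gamma_0\subset\Gamma\subset\Gamma'\subset\Gamma_1$, and $|\beta|\geq m$ on $\Gamma$. By Theorem \ref{furuya},
\begin{equation}\label{reduction}
k\geq\nu(\Gamma)-\nu(\Gamma').
\end{equation}

Take a non-degenerate germ $h$ with $\Gamma_+(h)=\Gamma$. It has multiplicity $m$. For $t\neq0$, the germ $h+tz^\alpha$ has multiplicity $m'$ and Newton polyhedron $\Gamma'$. By Theorem \ref{kouch},
$$
\nu(\Gamma)-\nu(\Gamma')\geq\mu(h)-\mu(h+tz^\alpha).
$$
It remains to apply the linear case to $h+tz^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
By (i) we may assume that $j\geq2$. We keep the notation of the preceding proof, and show that $\delta=\nu(\Gamma)-\nu(\Gamma')$ is at least $j^n$. This suffices, by \eqref{reduction}.

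Call a facet of $\Gamma$ \emph{visible} if its hyperplane strictly separates $\alpha$ from the interior of $\Gamma$. The visible facets are compact. The closure $P$ of $\Gamma'\setminus\Gamma$ is the union of the pyramids with apex $\alpha$ over these facets. If $I=\{i:\alpha_i\neq0\}$, then $\Gamma$ and $\Gamma'$ have the same trace on $\R^J$ unless $J\supset I$. Therefore
\begin{equation}\label{delta}
\delta=\sum_{J\supset I}(-1)^{n-|J|}\Vol(P\cap\R^J).
\end{equation}
A compact facet has a normal vector with positive entries. Hence \emph{every compact facet containing one of the points $q_i$ is visible}.

The simplex with vertices $q_1,\dots,q_n$ lies in the facet $\Gamma\cap\{|\beta|=m\}$. Since $n\leq3$, the Newton boundary of $\Gamma$ has a triangulation with integral vertices in which this simplex is a cell. Joining $\alpha$ to the visible cells gives a triangulation of $P$. The simplex $S_0=[\alpha,q_1,\dots,q_n]$ belongs to it and has volume $j^n$. So $\delta\geq j^n$ if $|I|=n$.

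From now on $|I|<n$, and coordinates are measured from $\alpha$. Thus $\alpha=0$ and $q_i=je_i$, and the sum of the coordinates of any point of $\Gamma$ is at least $j$. The coordinates with index outside $I$ are unchanged and remain non-negative.

If $n=2$ and $I=\{1\}$, then $\delta=\Vol(P)-j$. The point $q_2$ is not an end of the Newton boundary, so it belongs to a second cell. The other vertex of this cell has first coordinate $-p\leq-1$, and the corresponding triangle of $P$ has volume $jp$. Hence $\delta\geq j^2+jp-j\geq j^2$.

Let $n=3$. A \emph{base} of a tetrahedron $S$ of our triangulation is a triangular face lying in a coordinate plane $\{\beta_l=0\}$ with $l\notin I$. Let $c(S)$ be the volume of $S$ minus the volumes of its bases. If $S$ has exactly one base, and the opposite vertex has height $b$ over it, then $b\geq1$ and
\begin{equation}\label{height}
c(S)=(1-1/b)\Vol(S)\geq0.
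\end{equation}

\medskip
\emph{First case: $I=\{1,2\}$.} Each tetrahedron has at most one base. So $\delta=\sum c(S)$ by \eqref{delta}, all the terms are non-negative, and $c(S_0)=j^2(j-1)$.

For $i=1,2$, the edge $[q_3,q_i]$ is an interior edge of the Newton boundary. It therefore lies in a second triangle $[q_3,q_i,\gamma_i]$, which is visible. The two tetrahedra $[\alpha,q_3,q_i,\gamma_i]$ are distinct, and their volumes are positive multiples of $j^2$. If one of them has a base, the opposite vertex is $q_3$, of height $j$. By \eqref{height}, each contributes at least $j(j-1)$. Thus
$$
\delta\geq j^2(j-1)+2j(j-1)\geq j^3.
$$

\medskip
\emph{Second case: $I=\{1\}$.} The trace of $P$ on the first axis is $[\alpha,q_1]$, so $\delta=j+\sum c(S)$. A tetrahedron with two bases has a vertex other than $\alpha$ on this axis, hence contains $q_1$. The edges $[q_1,q_2]$ and $[q_1,q_3]$ lie on the border of the Newton boundary, so $S_0$ is the only tetrahedron containing $q_1$. Consequently $c(S)\geq0$ for $S\neq S_0$. Since $j+c(S_0)=j(j-1)^2$, we have to prove that
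\begin{equation}\label{goal}
\sum_{S\neq S_0}c(S)\geq j(2j-1).
\end{equation}

The edge $[q_2,q_3]$ is interior. It lies in a second visible triangle, whose third vertex is
$$
\gamma=(-p,b,b'),\qquad\text{with } p\geq1,\quad b,b'\geq0,\quad b+b'\geq j+p.
$$
Let $S_1=[\alpha,q_2,q_3,\gamma]$. Then $c(S_1)=j^2p$ if $bb'\neq0$, and $c(S_1)=j(j-1)p$ otherwise.

We claim that, if $b>0$, the tetrahedra containing $q_3$ other than $S_0$ and $S_1$ contribute together at least
\begin{equation}\label{star}
j\bigl(\lceil b/p\rceil-1\bigr).
\end{equation}
Indeed, these tetrahedra follow one another around the edge $[\alpha,q_3]$, starting from $S_1$ and ending on the plane $\{\beta_2=0\}$. Write them as $T_i=[\alpha,q_3,\gamma_{i-1},\gamma_i]$, $1\leq i\leq s$, where $\gamma_0=\gamma$. Let $(-p_i,b_i)$ be the first two coordinates of $\gamma_i$. The interiors of the tetrahedra are disjoint, so $p_i\geq1$ and
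$$
b_0/p_0>b_1/p_1>\dots>b_s/p_s=0.
$$
We have $\Vol(T_i)=jd_i$, where $d_i=b_{i-1}p_i-b_ip_{i-1}$. Put $\kappa_i=\lceil b_i/p_i\rceil$.

The last tetrahedron has the base $[\alpha,q_3,\gamma_s]$, so that
$$
c(T_s)=jp_s(b_{s-1}-1)\geq j(\kappa_{s-1}-1).
$$
It is thus enough to prove that $c(T_i)\geq jD_i$ for $i<s$, where $D_i=\kappa_{i-1}-\kappa_i$. We may assume that $D_i\geq1$. From $b_{i-1}\geq(\kappa_{i-1}-1)p_{i-1}+1$ we get $b_{i-1}-\kappa_ip_{i-1}\geq D_i$. Hence
\begin{equation}\label{integrality}
d_i=p_i(b_{i-1}-\kappa_ip_{i-1})+p_{i-1}(\kappa_ip_i-b_i)\geq p_iD_i.
\end{equation}
If $T_i$ has no base, then $c(T_i)=jd_i\geq jD_i$. Otherwise $\gamma_{i-1}$ and $\gamma_i$ lie in $\{\beta_3=0\}$, and $c(T_i)=(j-1)d_i$ by \eqref{height}. These two points belong to one visible facet, so there are $w_1,w_2,w_0>0$ with
$$
w_2b_l-w_1p_l=w_0,\qquad l=i-1,\ i.
$$
The quotient $b_l/p_l=w_1/w_2+w_0/(w_2p_l)$ is then a decreasing function of $p_l$. Therefore $p_i>p_{i-1}\geq1$, and \eqref{integrality} gives $c(T_i)\geq2(j-1)D_i\geq jD_i$. This proves the claim.

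By symmetry, if $b'>0$, the tetrahedra containing $q_2$ other than $S_0$ and $S_1$ contribute at least $j(\lceil b'/p\rceil-1)$. They are distinct from the $T_i$, because only $S_0$ and $S_1$ contain both $q_2$ and $q_3$.

We can now check \eqref{goal}. If $bb'\neq0$, its left-hand side is at least
$$
j\bigl(jp+\lceil b/p\rceil+\lceil b'/p\rceil-2\bigr).
$$
This is at least $j(2j-1)$ for $p=1$, since $b+b'\geq j+1$, and at least $2j^2$ for $p\geq2$. If, say, $b'=0$, then $b\geq j+p$, and by \eqref{star} the left-hand side of \eqref{goal} is at least
$$
j\bigl((j-1)p+\lceil b/p\rceil-1\bigr).
$$
For $p=1$ we have $b\geq j+1$, and for $p\geq2$ we have $\lceil b/p\rceil\geq2$. In both cases this is at least $j(2j-1)$. So \eqref{goal} holds, and $\delta\geq j(j-1)^2+j(2j-1)=j^3$.
\end{proof}

\begin{rem}
We expect the inequality $k\geq j^n$ to hold for non-degenerate families in every dimension, but we have not been able to prove it for $n\geq4$. There the lower bound of Theorem \ref{main} (i) falls short of it by the factor $(1-1/j)^{n-1}$ when $j\geq2$. For arbitrary deformations, we do not know whether $k\geq j$ always holds. This would contain the theorem of \cite{FP}, and by Example \ref{degenerate} it would be optimal for $n=2$.
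\end{rem}

We end with two examples. The first shows that the bounds are sharp.

\begin{example}\label{sharp}
Let $m'\geq2$, $j\geq1$, $m=m'+j$ and $D>m'(j+1)$. In the variables $x,y_1,\dots,y_{n-1}$, put
$$
F_t=x^m+tx^{m'}+x^{m'-1}h(y)+\sum_iy_i^D,\qquad h(y)=\sum_i3^iy_i^{j+1}.
$$
The multiplicity is $m$ for $t=0$ and $m'$ for $t\neq0$.

Suppose that $y\neq0$ and $\p_yF=0$. Each non-zero $y_i$ satisfies $Dy_i^{D-j-1}=-(j+1)3^ix^{m'-1}$. In particular $x\neq0$, and the last non-zero term of $h(y)$ has modulus at least twice the sum of the moduli of the others. Hence
$$
|h(y)|\geq C|x|^\theta,\qquad\theta=\frac{(m'-1)(j+1)}{D-j-1}<1,
$$
for some $C>0$. It follows that
$$
\p_xF=x^{m'-2}\bigl(mx^{j+1}+m'tx+(m'-1)h(y)\bigr)
$$
does not vanish when $x$ and $t$ are small.

So the critical points of $F_t$ near the origin lie on the $x$-axis. Apart from the origin, they are the $j$ solutions of $mx^j=-m't$, and each has Milnor number $j^{n-1}$. Thus $f$ has an isolated critical point and $k=j^n$.

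Every $F_t$ is non-degenerate. Indeed, the compact facets are a simplex and the prism spanned by the exponents of the monomials $x^{m'-1}y_i^{j+1}$ and $y_i^D$. The only face polynomials with linearly dependent exponents are the sums $\sum_{i\in S}(3^ix^{m'-1}y_i^{j+1}+y_i^D)$. These have no critical point in the torus, by the above estimate for $h$.
\end{example}

The second shows that Theorem \ref{main} needs a hypothesis on $F$. For $n=2$ it is a deformation of the kind used in \cite{BK,BKW2} to obtain small jumps of the Milnor number.

\begin{example}\label{degenerate}
For $N\geq2$, let
$$
F_t=(z_1^2+tz_2)^N+z_2^{2N}+\dots+z_n^{2N}.
$$
Here $f$ is homogeneous and non-degenerate, with $m(f)=2N$ and $\mu(f)=(2N-1)^n$. For $t\neq0$ we have $m(F_t)=N$. In the coordinates $z_1$, $u=z_1^2+tz_2$, $z_3,\dots,z_n$, the germ $F_t$ is semi-quasi-homogeneous, with principal part
$$
u^N+t^{-2N}z_1^{4N}+z_3^{2N}+\dots+z_n^{2N}.
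$$
So $\mu(F_t)=(N-1)(4N-1)(2N-1)^{n-2}$, and
$$
j=N,\qquad k=N(2N-1)^{n-2}.
$$
Hence, in every dimension $n\geq2$, no inequality $k\geq cj^n$ with $c>0$ holds for all deformations, even if $f$ is non-degenerate. The example also shows that the factor $r$ cannot be omitted from Theorem \ref{general}.
\end{example}

\bigskip
\end{document}
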